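\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thrm}{Theorem}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XD}{X\backslash D}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Fut}{\mathscr{F}}
\newcommand{\MD}{\mathscr{M}^D_{[\omega_X]}}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\sbar}{\overline{\scal}}
\newcommand{\vl}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hD}{\mathfrak{h}_{/\!/}^D}

\title{\large A SHORT PROOF OF AUVRAY'S FORMULA\\
FOR POINCAR\'E TYPE FUTAKI CHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
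Let $D$ be a simple normal crossing divisor in a compact K\"ahler manifold $X$.
Auvray expressed the Futaki character of Poincar\'e type metrics on $\XD$ as the
classical character corrected by an integral over $D$. We derive this formula,
together with the invariance of the character, from one integration by parts and
the Poincar\'e--Lelong formula. We also prove the accompanying numerical
constraint on extremal metrics without using their asymptotics. A sign is
corrected in both statements.
\end{abstract}

\section*{Introduction}

The Futaki character \cite{fut} of a compact K\"ahler manifold is the integral of
the scalar curvature against the potential of a holomorphic vector field. It
depends only on the K\"ahler class, and vanishes when this class contains a metric
of constant scalar curvature. Auvray \cite{auv} extended it to metrics with cusps
along a simple normal crossing divisor $D=\sum_{j=1}^N D_j$ in a compact K\"ahler
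manifold $(X,J,\omega_X)$ of complex dimension $m$. To describe these metrics,
call a small coordinate polydisc \emph{adapted} if $D$ is given there by
$z^1\cdots z^k=0$, with $0\le k\le m$.

\begin{dfn}\label{def}
A smooth tensor on $\XD$ is \textbf{tame} if, on adapted polydiscs, it is bounded
together with each of its covariant derivatives for the model metric
\[
 \sum_{a\le k}\frac{i\,dz^a\wedge d\overline{z^a}}{|z^a|^2\log^2(|z^a|^2)}
 +\sum_{a>k}i\,dz^a\wedge d\overline{z^a}.
\]
A function $u$ is \textbf{admissible} if $du$ is tame and
$u=\Oh\big(1+\sum_{a\le k}\log(-\log|z^a|^2)\big)$. The space $\MD$ of
\textbf{Poincar\'e type metrics of class $[\omega_X]$} consists of the K\"ahler
forms $\omega=\omega_X+dd^c\varphi$ on $\XD$, with $\varphi$ admissible, that are
quasi-isometric to the models.
\end{dfn}

Let $\hD$ be the space of real holomorphic vector fields on $X$ tangent to every
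$D_j$. The $\omega_X$-dual of $\Z\in\hD$ has a Hodge decomposition
$\xi_{\rm harm}+df^\Z_{\omega_X}+d^ch^\Z_{\omega_X}$, with $\xi_{\rm harm}$
harmonic and both functions of mean zero \cite{gau}. For
$\omega=\omega_X+dd^c\varphi\in\MD$, of scalar curvature $\scal(\omega)$, one sets
as in \cite{auv}
\begin{equation}\label{eq:def}
 f^\Z_\omega=f^\Z_{\omega_X}+\Z\cdot\varphi,\qquad
 \Fut^D_{[\omega_X]}(\Z)=\int_{\XD}\scal(\omega)f^\Z_\omega\,\frac{\omega^m}{m!}.
\end{equation}
When $D$ is empty, this is the classical character $\Fut_{[\omega_X]}$.

\medskip\noindent\textit{Results. --- }
Our purpose is to give a short proof of the main theorem of \cite{auv}.

\begin{thrm}\label{thm1}
For every $\Z\in\hD$, the number $\Fut^D_{[\omega_X]}(\Z)$ is independent of
$\omega\in\MD$, and
\[
 \Fut^D_{[\omega_X]}(\Z)=\Fut_{[\omega_X]}(\Z)
 -4\pi\sum_{j=1}^N\int_{D_j}f^\Z_{\omega_X}\frac{\omega_X^{m-1}}{(m-1)!}.
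\]
\end{thrm}

The proof in \cite{auv} first establishes the independence, by differentiating the
scalar curvature along a path of metrics. It then removes the cusps one at a time
through a degenerating family, and most of the work lies in the limit of the
resulting singular integrals. We use no family of metrics and no induction. The
Ricci forms of $\omega$ and $\omega_X$ differ by the $dd^c$ of an admissible
function, which contributes nothing, and by a smooth curvature form of the bundle
$[D]$, which contributes the integral over $D$.

Inserting a weight in this computation gives the second theorem of \cite{auv}.
Write $D^j=(D-D_j)|_{D_j}$, and let $\sbar^D$ and $\sbar^{D^j}_{D_j}$ be the mean
scalar curvatures of Poincar\'e type metrics on $\XD$ and $D_j\backslash D^j$, of
classes $[\omega_X]$ and $[\omega_X]|_{D_j}$.

\begin{thrm}\label{thm2}
Let $\omega\in\MD$ be extremal, meaning that the gradient $\K$ of $\scal(\omega)$
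is holomorphic. Then $\K\in\hD$, and for $j=1,\dots,N$,
\begin{equation}\label{eq:constraint}
 \sbar^D<\sbar^{D^j}_{D_j}+\frac1{4\pi\vl(D_j)}
 \Big(\Fut^{D}_{[\omega_X]}(\K)-\Fut^{D-D_j}_{[\omega_X]}(\K)\Big).
\end{equation}
\end{thrm}

In \cite{auv} this is deduced from the asymptotic analysis of extremal metrics in
\cite{auv3}. No result of these two papers is used below.

\medskip\noindent\textit{Signs. --- }
In the arXiv version of \cite{auv}, to which our references point, the divisor term
has coefficient $+1$ in Theorem~3 and $+4\pi$ in Proposition~2.1. Accordingly, the
two characters in \eqref{eq:constraint} appear in the opposite order in Theorem~4.
With the definitions of that paper, which are also ours, the coefficient must be
$-4\pi$: the limit computed at the end of \cite[\S2.3]{auv} enters the scalar
curvature with a minus sign. Section~\ref{sec:ex} shows on $\mathbb P^1$ that both
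corrections are necessary.

\medskip\noindent\textit{Earlier work. --- }
Writing the Futaki character as the integral of a product of equivariant forms is
classical \cite{fm,tian,leg}. The right-hand side of Theorem~\ref{thm1} is, up to
normalisation, Donaldson's logarithmic invariant \cite{don} at cone angle zero. The
argument closest to ours is that of Li \cite[\S2]{li}, who obtains this invariant
for conical metrics and $\mathbb C^*$-actions from the Poincar\'e--Lelong formula
and singular equivariant forms; see also \cite{has}. For Poincar\'e type metrics,
the Ricci current and the logarithmic K-energy are studied in \cite{xiao}. Two
choices keep the present proof short. We ask of an equivariant form only the
relation $\Lie_\Z\beta=dd^cb$, so that neither $\xi_{\rm harm}$ nor $h^\Z_{\omega_X}$
enters the computation. And we replace every factor by a smooth one \emph{before}
applying the Poincar\'e--Lelong formula, so that nothing singular is restricted to $D$.

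The constraint of Theorem~\ref{thm2} originates in a conjecture of Sz\'ekelyhidi
\cite{sze}. The idea of integrating against a truncation of $-\log|\sigma_j|^2$,
with $\sigma_j$ an equation of $D_j$, and of applying Green's formula is due to
Auvray \cite{auv2}. He proved in this way versions of \eqref{eq:E1} and
\eqref{eq:E2} below, and hence the constant scalar curvature case. Our
Lemma~\ref{lem:weight} replaces his computations on a circle fibration near the
divisor, and with Lemma~\ref{lem:inv} it also covers the extremal case.

\medskip\noindent\textit{Organisation of the article. --- }
Part~\ref{part1} contains the integration by parts. Theorem~\ref{thm1} is deduced
from it in Part~\ref{part2}. Part~\ref{part3} is needed only for Theorem~\ref{thm2}.

\medskip
\textbf{\textit{Throughout, $X$ is connected, $d^c=i(\bar\partial-\partial)$, and
$\omega=\omega_X+dd^c\varphi$ belongs to $\MD$. Unless otherwise stated, norms refer
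to $\omega$, and derivatives and integrals are taken on $\XD$.}}

\section{Integration by parts in a Poincar\'e class}\label{part1}

\subsection{Growth near the divisor}

Choose sections $\sigma_j$ defining the $D_j$, and smooth hermitian norms small
enough that
\[
 y_j:=-\log|\sigma_j|^2\ge e,\qquad t_j:=\log y_j\ge1 .
\]
With $t=\log(-\log|z|^2)$ and $\theta=\arg z$, a cusp factor of the model metric is
\begin{equation}\label{eq:cusp}
 \tfrac12dt^2+2e^{-2t}d\theta^2,\quad\text{with area element }e^{-t}dt\,d\theta .
\end{equation}
Hence $\omega$ is complete and admissible functions are integrable. One also reads
on the model that the $t_j$ are admissible, and that smooth forms on $X$ and fields
$\Z\in\hD$ are tame. Comparing volume forms gives
\begin{equation}\label{eq:vol}
 \omega^m=e^{F+\sum_jy_j}\,\omega_X^m,\qquad
 \text{with }F+2\textstyle\sum_jt_j\text{ tame};
\end{equation}
in particular, $F$ is admissible.

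The $y_j$ are not admissible. However, where $D_j=\{z^1=0\}$, the function
$y_j+\log|z^1|^2$ is smooth and $\Z\cdot z^1$ is divisible by $z^1$. So $dd^cy_j$ and
$\Z\cdot y_j$ extend smoothly to $X$.

\medskip\noindent\textit{Two classical formulas. --- }
By Stokes' theorem we mean Gaffney's version \cite{gaf}: on a complete oriented
Riemannian $n$-manifold, $\int d\gamma=0$ for any smooth $(n-1)$-form $\gamma$ such
that $\gamma$ and $d\gamma$ are integrable. The Poincar\'e--Lelong formula states
that for any $(m-1,m-1)$-form $B$ smooth on $X$,
\begin{equation}\label{eq:PL}
 \int\big(dd^cy_j\wedge B-y_j\,dd^cB\big)=4\pi\int_{D_j}B .
\end{equation}
We also use that for functions $u,v$ and any $(m-1,m-1)$-form $B$, for reasons of type,
\begin{equation}\label{eq:type}
 d(d^cu\wedge B)=dd^cu\wedge B+du\wedge d^cB,\qquad
 du\wedge d^cv\wedge B=dv\wedge d^cu\wedge B .
\end{equation}

\subsection{Pairs attached to a holomorphic vector field}

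Fix $\Z\in\hD$.

\begin{df}
A \textbf{pair} is a sum $\beta+b$ of a tame closed real $(1,1)$-form $\beta$ and a
tame real function $b$ such that $\Lie_\Z\beta=dd^cb$. It is \textbf{smooth} if
$\beta$ and $b$ extend smoothly to $X$. For a function $u$, we set
$dd^c_\Z u=dd^cu+\Z\cdot u$.
\end{df}

As $\Lie_\Z$ commutes with $d$ and $d^c$, $dd^c_\Z u$ is a pair when $u$ is
admissible, and $dd^c_\Z y_j$ is a smooth pair. We multiply pairs as differential
forms, and the integral of a product is that of its part of degree $2m$. A product
$P$ of $m$ pairs $\beta_a+b_a$ has, in degrees $2m$ and $2m-2$, the parts
\begin{equation}\label{eq:P}
 \Omega=\beta_1\wedge\dots\wedge\beta_m,\qquad
 B=\sum_{a=1}^m b_a\bigwedge_{c\ne a}\beta_c ,
\end{equation}
and the Leibniz rule gives $\Lie_\Z\Omega=dd^cB$.

\begin{lem}\label{lem:key}
Let $P$ be a product of $m$ pairs.
\begin{enumerate}
\item[\rm(i)] If $u$ is admissible, then $\int dd^c_\Z u\wedge P=0$.
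\item[\rm(ii)] If the $m$ pairs are smooth, then
$\int dd^c_\Z y_j\wedge P=4\pi\int_{D_j}B$.
\end{enumerate}
\end{lem}

\begin{proof}
For any function $u$, Cartan's formula gives
$d(u\,\iota_\Z\Omega)=(\Z\cdot u)\Omega+u\,dd^cB$. The part of degree $2m$ of
$dd^c_\Z u\wedge P$ is therefore
\begin{equation}\label{eq:key}
 (\Z\cdot u)\,\Omega+dd^cu\wedge B
 =d(u\,\iota_\Z\Omega)+\big(dd^cu\wedge B-u\,dd^cB\big).
\end{equation}
By \eqref{eq:type}, the bracket equals $d(d^cu\wedge B-u\,d^cB)$. In case (i) all
these forms are $\Oh(1+|u|)$, hence integrable, and Stokes' theorem applies.

In case (ii), take $u=y_j$. The forms $\Omega$ and $dd^cB$ are bounded multiples of
$\omega_X^m$, whose norm is $\Oh(y_j^2e^{-y_j})$ by \eqref{eq:vol}. So
$y_j\,\iota_\Z\Omega$ and its differential are bounded, and the first term on the
right of \eqref{eq:key} integrates to zero. The integral of the bracket is
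\eqref{eq:PL}.
\end{proof}

By (i), \emph{the integral of a product of $m+1$ pairs does not change when one adds
$dd^c_\Z u$ to a factor, with $u$ admissible.}

\medskip\noindent\textit{The pair of a metric. --- }
The Hodge decomposition reads
$\iota_\Z\omega_X=J\xi_{\rm harm}+d^cf^\Z_{\omega_X}-dh^\Z_{\omega_X}$, and
$J\xi_{\rm harm}$ is harmonic, hence closed. Thus
$\Lie_\Z\omega_X=dd^cf^\Z_{\omega_X}$, and we have two pairs
\begin{equation}\label{eq:omegahat}
 \widehat\omega_X:=\omega_X+f^\Z_{\omega_X},\qquad
 \widehat\omega:=\omega+f^\Z_\omega=\widehat\omega_X+dd^c_\Z\varphi .
\end{equation}
The equality $\int\widehat\omega^{m+1}=\int\widehat\omega_X^{m+1}$ says that
$f^\Z_\omega$ has mean zero for $\omega^m$. A bounded pluriharmonic function on $\XD$
extends across $D$, and so is constant. Therefore
\begin{equation}\label{eq:char}
 f^\Z_\omega\text{ is the only bounded $f$ with }
 dd^cf=\Lie_\Z\omega\text{ and }\textstyle\int f\omega^m=0 .
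\end{equation}
In particular, \eqref{eq:def} does not depend on the choice of $\omega_X$ in its class.

\section{Comparison of the two Futaki characters}\label{part2}

\subsection{Proof of Theorem \ref{thm1}}

Let $\varrho(\omega)$ be the Ricci form, so that
$\scal(\omega)\omega^m=2m\varrho(\omega)\wedge\omega^{m-1}$. Define the divergence by
$(\dv_\omega\Z)\,\omega^m=\Lie_\Z\omega^m=d\iota_\Z\omega^m$, and set
\[
 R(\omega)=2\varrho(\omega)-\dv_\omega\Z .
\]
If $\omega_X^m$ has density $e^g$ in holomorphic coordinates, then
$2\varrho(\omega_X)=-dd^cg$, while $\dv_{\omega_X}\Z-\Z\cdot g$ is the Euclidean
divergence of $\Z$, which is pluriharmonic. So $R(\omega_X)$ is a smooth pair. By
\eqref{eq:vol},
\begin{equation}\label{eq:R}
 R(\omega)=R(\omega_X)-\sum_jdd^c_\Z y_j-dd^c_\Z F ,
\end{equation}
so $R(\omega)$ is a pair as well. Now
\begin{align*}
 \int\scal(\omega)f^\Z_\omega\,\omega^m
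 &=\int R(\omega)\wedge\widehat\omega^m\\
 &=\int\Big(R(\omega_X)-\sum_jdd^c_\Z y_j\Big)\wedge\widehat\omega_X^m\\
 &=\int_X\scal(\omega_X)f^\Z_{\omega_X}\,\omega_X^m
   -4\pi m\sum_j\int_{D_j}f^\Z_{\omega_X}\,\omega_X^{m-1}.
\end{align*}
The first equality holds because the divergence has integral zero, by Stokes'
theorem. The second is Lemma~\ref{lem:key}(i), which discards $dd^c_\Z F$ from
\eqref{eq:R} and $dd^c_\Z\varphi$ from each factor $\widehat\omega$. The third is the
first equality for $\omega_X$, together with Lemma~\ref{lem:key}(ii). The last line
does not involve $\omega$, and dividing by $m!$ proves the theorem. \qed

\medskip
Subtracting the formulas for $D$ and for $D-D_j$, we obtain the version for one
component:
\begin{equation}\label{eq:one}
 \Fut^D_{[\omega_X]}(\Z)-\Fut^{D-D_j}_{[\omega_X]}(\Z)
 =-4\pi\int_{D_j}f^\Z_{\omega_X}\frac{\omega_X^{m-1}}{(m-1)!}.
\end{equation}

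\subsection{An example fixing the signs}\label{sec:ex}

Take $X=\mathbb P^1$, $D=\{0\}$ and $z=re^{i\theta}$. Define $x_0,x\in(0,1)$ by
\[
 r^2=\frac{x_0}{1-x_0}=\frac{x}{1-x}\,e^{-1/x}.
\]
Then $\omega_X=dx_0\wedge d\theta$ is a round metric, so $\Fut_{[\omega_X]}=0$. The
form $\omega=dx\wedge d\theta$ is smooth at $\infty$, has a cusp at $0$, and lies in
$\MD$, with $d\varphi=(x-x_0)\,dr/r$. Its Riemannian metric is
$dx^2/\Theta+\Theta\,d\theta^2$ with $\Theta=2x^2(1-x)$, so
$\scal(\omega)=-\Theta''=12x-4$. Thus $\omega$ is extremal, with
$\K=12r\partial_r$, $\sbar^D=2$, $f^\K_\omega=12x-6$ and $f^\K_{\omega_X}=12x_0-6$.
We find
\[
 \Fut^D_{[\omega_X]}(\K)=2\pi\int_0^1(12x-4)(12x-6)\,dx=24\pi
 =-4\pi f^\K_{\omega_X}(0).
\]
Inequality \eqref{eq:constraint} reads $2<6$. With the two characters exchanged it
would read $2<-6$.

\section{Application to extremal metrics}\label{part3}

\subsection{An invariant smooth metric}

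\begin{lem}\label{lem:inv}
Let $(\Phi_s)_{s\in\R}$ be the flow of a field of $\hD$. If it preserves $\omega$,
then it preserves a smooth K\"ahler form of class $[\omega_X]$.
\end{lem}

\begin{proof}
We first show that the $\Phi_s$ are equicontinuous on $(X,\omega_X)$. In adapted
coordinates centred at any point of $X$, let $\Delta_r$ be the closed polydisc of
radius $r$, and let $\Gamma_r=\{|z^1|=\dots=|z^m|=r\}\subset\XD$. By \eqref{eq:cusp},
$\Gamma_r$ has $\omega$-diameter $\Oh(1/|\log r|)$. Since $\Phi_s$ preserves $\omega$,
which dominates a multiple of $\omega_X$, the $\omega_X$-diameter of
$\Phi_s(\Gamma_r)$ is $\Oh(1/|\log r|)$ uniformly in $s$.

Fix a finite atlas of bi-Lipschitz holomorphic charts of $(X,\omega_X)$, and
$\varepsilon>0$ such that any set of diameter at most $\varepsilon$ lies in one of
them. Let $\delta_s(r)$ be the $\omega_X$-diameter of $\Phi_s(\Delta_r)$. A
holomorphic function on $\Delta_r$ attains its maximum modulus on $\Gamma_r$, so
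\[
 \delta_s(r)\le\varepsilon\quad\Longrightarrow\quad\delta_s(r)\le C/|\log r| ,
\]
with $C$ independent of $s$ and $r$. Choose a small $r_0$ with
$C/|\log r_0|<\varepsilon$. The continuous function $\delta_s$ vanishes at $0$ and
cannot take the value $\varepsilon$ on $(0,r_0]$. Hence $\delta_s(r)\le C/|\log r|$
for all $r\le r_0$ and all $s$, which is the equicontinuity.

By Cauchy's estimates, the $\Phi_s$ and their inverses $\Phi_{-s}$ are uniformly
bounded in every $C^k$. So the forms $\Phi_s^*\omega_X$ are uniformly positive and
bounded in every $C^k$. The averages $\frac1n\int_0^n\Phi_s^*\omega_X\,ds$ thus
subconverge smoothly to a K\"ahler form of class $[\omega_X]$. Their Lie derivatives
along the flow are $\frac1n(\Phi_n^*\omega_X-\omega_X)$, which tend to $0$.
\end{proof}

\subsection{Integration by parts with a weight}

Fix $j$, and write $y=y_j$, $t=t_j$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on
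$(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $T$, set
\[
 w_T=y\,\chi(t-T).
\]
Fix a small closed disc transverse to $D_j$ and disjoint from the other components,
and choose on it a point $p_T$ with $t(p_T)=T$. All estimates below are uniform as
$T\to\infty$.

\begin{lem}\label{lem:weight}
Let $B$ be a tame $(m-1,m-1)$-form, and set $Lu=d(d^cu\wedge B)$. If $Ly$ is bounded,
then for every admissible $u$,
\[
 \int w_T\,Lu=-u(p_T)\int Ly+\Oh(1).
\]
\end{lem}

\begin{proof}
Set $v=u-u(p_T)$ and $A_T=\{T\le t\le T+1\}\backslash D$. We first check that
\begin{equation}\label{eq:osc}
 \int_{A_T}|v|\,\omega^m=\Oh(e^{-T}).
\end{equation}
Let $\tau=1+\sum_{\ell\ne j}t_\ell$. Cover $D_j$ by finitely many adapted polydiscs
centred on $D_j$; they cover $A_T$ for large $T$. By \eqref{eq:cusp}, two points
$p,q\in A_T$ of the same polydisc are at distance $\Oh(\tau(p)+\tau(q))$. If two of
the polydiscs meet on $D_j$, they share a point of $A_T$ at which $\tau=\Oh(1)$. As
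$D_j$ is connected and $\tau(p_T)=\Oh(1)$, every $p\in A_T$ is at distance
$\Oh(\tau(p))$ from $p_T$. Since $du$ is bounded, $v=\Oh(\tau)$ on $A_T$. Finally
$\int_{A_T}\tau\,\omega^m=\Oh(e^{-T})$ by \eqref{eq:cusp}, whence \eqref{eq:osc}.

By \eqref{eq:type}, $w_TLv-vLw_T=d\big((w_Td^cv-v\,d^cw_T)\wedge B\big)$. For fixed
$T$ the function $w_T$ is tame, so Stokes' theorem gives
\[
 \int w_T\,Lu=\int v\,Lw_T
 =\int_{\{t<T\}}\big(u-u(p_T)\big)Ly+\int_{A_T}v\,Lw_T .
\]
On $A_T$ we have $Lw_T=\Oh(e^T)$, since $w_T=e^t\chi(t-T)$ and $dt$ is tame. The last
integral is therefore $\Oh(1)$, by \eqref{eq:osc}. The preceding one is
$-u(p_T)\int Ly+\Oh(1)$, because $Ly$ is bounded, $u$ is integrable, $u(p_T)=\Oh(T)$,
and $\{t\ge T\}$ has volume $\Oh(e^{-T})$.
\end{proof}

\noindent\textit{Volume and scalar curvature. --- }
Let $B$ be a product of $m-1$ factors, each equal to $\omega$ or to a closed
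$(1,1)$-form smooth on $X$. Let $B_X$ be the same product with $\omega_X$ in place of
$\omega$. Then $Lu=dd^cu\wedge B$, so $Ly$ is bounded. Stokes' theorem and
\eqref{eq:PL} give $\int Ly=\int dd^cy\wedge B_X=4\pi\int_{D_j}B_X$. Thus, for
admissible $u$,
\begin{equation}\label{eq:closed}
 \int w_T\,dd^cu\wedge B=-4\pi\,u(p_T)\int_{D_j}B_X+\Oh(1).
\end{equation}
Moreover, the integral of $w_T$ against a $2m$-form smooth on $X$ is $\Oh(1)$, since
$0\le w_T\le y$ and $y\in L^1(\omega_X^m)$. Put
\[
 c=4\pi m\int_{D_j}\omega_X^{m-1}>0,\qquad\lambda_T=-\varphi(p_T).
\]
As $\omega^m=\omega_X^m+dd^c\varphi\wedge\sum_{k=0}^{m-1}\omega^k\wedge\omega_X^{m-1-k}$,
formula \eqref{eq:closed} yields
\begin{equation}\label{eq:E1}
 \int w_T\,\omega^m=c\,\lambda_T+\Oh(1).
\end{equation}

Next, $2\varrho(\omega)=\eta-dd^cF$ by \eqref{eq:vol}, where
$\eta=2\varrho(\omega_X)-\sum_\ell dd^cy_\ell$ is smooth on $X$ and represents
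$-4\pi c_1(K_X+D)$. Stokes' theorem gives
$\sbar^D\int_X\omega_X^m=m\int_X\eta\wedge\omega_X^{m-1}$. By the adjunction formula
$(K_X+D)|_{D_j}=K_{D_j}+D^j$, the same identity on $D_j$ reads
\[
 \sbar^{D^j}_{D_j}\int_{D_j}\omega_X^{m-1}=(m-1)\int_{D_j}\eta\wedge\omega_X^{m-2},
\]
both sides being zero if $m=1$. Apply \eqref{eq:closed} to
\[
 \frac1m\,\scal(\omega)\,\omega^m=\eta\wedge\omega_X^{m-1}
 +dd^c\varphi\wedge\eta\wedge\sum_{k=0}^{m-2}\omega^k\wedge\omega_X^{m-2-k}
 -dd^cF\wedge\omega^{m-1}.
\]
Since $F(p_T)=-2T+\Oh(1)$ by \eqref{eq:vol}, we get
\begin{equation}\label{eq:E2}
 \int w_T\,\scal(\omega)\,\omega^m
 =c\,\big(\sbar^{D^j}_{D_j}\,\lambda_T-2T\big)+\Oh(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

\noindent\textit{The extremal field. --- }
As $\scal(\omega)$ is tame, $\K$ is bounded. In adapted coordinates its holomorphic
components are thus bounded, and the $a$-th one is $\Oh\big(|z^a\log|z^a||\big)$ for
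$a\le k$. By Riemann's extension theorem, $\K\in\hD$. From
$\iota_\K\omega=d^c\scal(\omega)$ and \eqref{eq:char} we get
\begin{equation}\label{eq:ext}
 \scal(\omega)=\sbar^D+f^\K_\omega .
\end{equation}

Since $\iota_{J\K}\omega=-d\scal(\omega)$ is closed, the flow of $J\K$ preserves
$\omega$. Neither $\MD$ nor \eqref{eq:constraint} depends on the choice of $\omega_X$
in its class, so by Lemma~\ref{lem:inv} we may assume that this flow also preserves
$\omega_X$. Then $(J\K)\cdot\varphi$ is bounded and pluriharmonic, hence constant.
Cartan's formula gives
$\iota_\K dd^c\varphi=d^c(\K\cdot\varphi)+d\big((J\K)\cdot\varphi\big)
=d^c(\K\cdot\varphi)$, and therefore
\begin{equation}\label{eq:ham}
 \iota_\K\omega=d^cf^\K_\omega,\qquad\iota_\K\omega_X=d^cf^\K_{\omega_X}.
\end{equation}

\noindent\textit{The weighted integral of the potential. --- }
Take $\Z=\K$, and let $\overline f_j$ be the mean of $f^\K_{\omega_X}$ on $D_j$ for
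$\omega_X^{m-1}$. For $0\le k\le m$, let
$P_k=\widehat\omega^k\wedge\widehat\omega_X^{m-k}$, with parts $\Omega$ and $B$ as in
\eqref{eq:P}. By \eqref{eq:ham}, $d^cB=\iota_\K\Omega$. The operator $L$ attached to
$B$ is then, by \eqref{eq:type},
\[
 Lu=dd^cu\wedge B+du\wedge\iota_\K\Omega=dd^cu\wedge B+(\K\cdot u)\,\Omega ,
\]
which is the part of degree $2m$ of $dd^c_\K u\wedge P_k$. In particular $Ly$ is
bounded, and the two assertions of Lemma~\ref{lem:key} give
\[
 \int Ly=\int dd^c_\K y\wedge\widehat\omega_X^m=c\,\overline f_j .
\]
Now $\widehat\omega^{m+1}=\widehat\omega_X^{m+1}+\sum_{k=0}^m dd^c_\K\varphi\wedge P_k$.
Integrate this against $w_T$, apply Lemma~\ref{lem:weight} to each term of the sum,
and divide by $m+1$:
\begin{equation}\label{eq:E3}
 \int w_T\,f^\K_\omega\,\omega^m=c\,\overline f_j\,\lambda_T+\Oh(1).
\end{equation}

\noindent\textit{Conclusion. --- }
Integrating \eqref{eq:ext} against $w_T\,\omega^m$, and using \eqref{eq:E1},
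\eqref{eq:E2} and \eqref{eq:E3}, we obtain
\[
 \big(\sbar^{D^j}_{D_j}-\sbar^D-\overline f_j\big)\,\lambda_T=2T+\Oh(1).
\]
As $w_T\ge0$, \eqref{eq:E1} shows that $\lambda_T$ is bounded below. If the bracket
were nonpositive, the left-hand side would be bounded above, which is impossible.
Hence $\sbar^D<\sbar^{D^j}_{D_j}-\overline f_j$. By \eqref{eq:one}, this is
\eqref{eq:constraint}. \qed

\begin{thebibliography}{99}\small

\bibitem{auv2} H.~Auvray, \emph{Metrics of Poincar\'e type with constant scalar
curvature: a topological constraint}, arXiv:1110.4548.

\bibitem{auv3} H.~Auvray, \emph{Asymptotic properties of extremal K\"ahler metrics of
Poincar\'e type}, arXiv:1401.0123.

\bibitem{auv} H.~Auvray, \emph{Note on Poincar\'e type K\"ahler metrics and Futaki
characters}, arXiv:1401.0128. Published as \emph{Note on Poincar\'e type Futaki
characters}, Ann. Inst. Fourier \textbf{68} (2018), 319--344.

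\bibitem{don} S.~K.~Donaldson, \emph{K\"ahler metrics with cone singularities along a
divisor}, arXiv:1102.1196.

\bibitem{fut} A.~Futaki, \emph{An obstruction to the existence of Einstein K\"ahler
metrics}, Invent. Math. \textbf{73} (1983), 437--443.

\bibitem{fm} A.~Futaki and S.~Morita, \emph{Invariant polynomials of the automorphism
group of a compact complex manifold}, J. Differential Geom. \textbf{21} (1985),
135--142.

\bibitem{gaf} M.~P.~Gaffney, \emph{A special Stokes's theorem for complete Riemannian
manifolds}, Ann. of Math. \textbf{60} (1954), 140--145.

\bibitem{gau} P.~Gauduchon, \emph{Calabi's extremal K\"ahler metrics: an elementary
introduction}, lecture notes.

\bibitem{has} Y.~Hashimoto, \emph{Scalar curvature and Futaki invariant of K\"ahler
metrics with cone singularities along a divisor}, Ann. Inst. Fourier \textbf{69}
(2019), 591--652.

\bibitem{leg} E.~Legendre, \emph{Localizing the Donaldson--Futaki invariant},
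arXiv:2006.08987.

\bibitem{li} C.~Li, \emph{Remarks on logarithmic K-stability}, arXiv:1104.0428.

\bibitem{sze} G.~Sz\'ekelyhidi, \emph{Extremal metrics and K-stability}, PhD thesis,
Imperial College London, 2006.

\bibitem{tian} G.~Tian, \emph{Canonical metrics in K\"ahler geometry}, Birkh\"auser,
2000.

\bibitem{xiao} X.~Xiao, \emph{On weighted twisted K-energy and its applications},
arXiv:2602.20302.

\end{thebibliography}
\end{document}
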